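\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Chan's formula for the second moment of $S(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan obtained the lower order terms of the second moment of $S(t)$ from the Riemann Hypothesis and the pair correlation formula predicted by the ratios conjecture. We give a short proof of his theorem. It needs that formula for only one fixed test function, and it improves the error term to $O(T^{1/2+\epsilon})$.
\end{abstract}

\section{Introduction}
We write $\gamma,\gamma'$ for ordinates of the non-trivial zeros $\rho$ of $\zeta(s)$, counted with multiplicity. Away from these ordinates, put
$$S(t) := \frac{1}{\pi}\im\log\zeta\Bigl(\frac12+it\Bigr),$$
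with the logarithm continued horizontally from the value $0$ at $+\infty+it$. Let $p$ run over the primes, let $C_0$ be Euler's constant, and set
$$C := 1+C_0-\sum_{m=2}^{\infty}\sum_p\Bigl(\frac1m-\frac1{m^2}\Bigr)\frac1{p^m}.$$
The leading term of the second moment of $S(t)$ was found by Selberg \cite{S}. On the Riemann Hypothesis ({\bf RH}), Goldston \cite{G} expressed the next term through Montgomery's pair correlation function $F(\alpha,T)$:
$$\int_0^T|S(t)|^2dt=\frac{T}{2\pi^2}\Bigl[\log\log T+C-1+\int_1^\infty\frac{F(\alpha,T)}{\alpha^2}d\alpha\Bigr]+o(T).$$
Chan \cite{C} then found all the lower order terms. Besides {\bf RH}, he assumed the pair correlation formula (\ref{ratio}), recalled in Section \ref{sec4}. His answer involves
\begin{equation}
\label{a}
A(s):=\prod_p\frac{(1-\frac1{p^{1+s}})(1-\frac2p+\frac1{p^{1+s}})}{(1-\frac1p)^2},\qquad
J(s):=\zeta(1-s)\zeta(1+s)A(s)+\frac1{s^2}.
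\end{equation}
We prove his theorem in the following sharper form.

\begin{thm}
\label{theorem}
Suppose that {\bf RH} and (\ref{ratio}) hold. Then, for $T>10$, $1\le x\le T^{1/2}$ and any $\epsilon>0$,
\begin{equation}
\label{main}
\begin{split}
\int_0^T|S(t)|^2dt={}&\frac1{2\pi^2}\int_0^T\Bigl(\log\log\frac t{2\pi}+C\Bigr)dt\\
&+\frac1\pi\int_0^1J(v)\,\frac{(\frac T{2\pi})^{1-v}-x^{1-v}}{1-v}\,v\,dv+O(T^{1/2+\epsilon}).
\end{split}
\end{equation}
\end{thm}

For $t<2\pi$ we read the double logarithm as $\log|\log\frac t{2\pi}|$; this range contributes $O(1)$. Theorem 1.1 of \cite{C} is (\ref{main}) with $x=T^\beta$, $0<\beta<1/2$, and the larger error $O(Te^{-c(\log x)^\alpha})$, $0<\alpha<1$. Our argument also gives the short interval version, which is stated without proof in \cite{C}.

\begin{thm}
\label{theorem2}
Suppose that {\bf RH} and (\ref{ratio1}) hold. Then, for $T>10$, $\epsilon>0$ and $T^\epsilon\le H\le T$,
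\begin{equation*}
\begin{split}
\int_T^{T+H}|S(t)|^2dt={}&\frac1{2\pi^2}\int_T^{T+H}\Bigl(\log\log\frac t{2\pi}+C\Bigr)dt\\
&+\frac1\pi\int_0^1J(v)\,\frac{(\frac{T+H}{2\pi})^{1-v}-(\frac T{2\pi})^{1-v}}{1-v}\,v\,dv+O(H^{1/2}T^\epsilon).
\end{split}
\end{equation*}
\end{thm}

Chan's proof, the only earlier one we know of, follows Goldston's method, as do the later papers \cite{CQ} and \cite{LMQ} on related moments. An explicit formula splits $S(t)$ into a sum over zeros and a Dirichlet polynomial of length $x=T^\beta$. Three mean values are computed, the terms depending on the splitting are shown to cancel, and the remaining integral is expanded in an asymptotic series and resummed.

We do not split $S(t)$. The Dirichlet series of $\log\zeta$ has no frequency below $\log2$, so a kernel $K$ of smaller exponential type nearly annihilates $S$. We take a fixed function $f$ whose second derivative is $K$ minus the unit mass at $0$. Two integrations by parts turn $\sum f(\gamma-\gamma')$ into the second moment (Section \ref{sec3}). One rotation of the contour turns the prediction for this sum into the main terms of (\ref{main}) (Section \ref{sec4}).

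Several ingredients come from earlier work. Our $f$ is of the same kind as the test functions of \cite{G} and \cite{C}, with the length $x$ held below $2$. Lemma \ref{gap} is a truncated case of Selberg's convolution formula (see \cite{S} and \cite[Lemma 5]{Ts}). Gallagher and Mueller \cite{GM} used a test function with a corner to relate pairs of zeros to the mean square of $S(t+h)-S(t)$. The separation of a pair sum into its smooth and $dS$ parts appears in Rodgers \cite{R}. Apart from the hypotheses, we rely only on classical estimates from \cite{T}.

\section{The test function $f(r)$}
Define $K(z):=\kappa\,z^{-6}\sin^6(z/12)$, with $\kappa>0$ chosen so that $\int_{-\infty}^\infty K(u)du=1$. This function is entire, even and real on the real line, and
\begin{equation}
\label{K}
K(z)\ll e^{|\im z|/2}(1+|z|)^{-6}.
\end{equation}
What matters about the exponent is that $e^{1/2}<2$. For complex $z$ and real $r$, let
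\begin{equation}
\label{f}
g(z):=\int_0^\infty uK(z+u)\,du,\qquad f(r):=g(|r|).
\end{equation}

\begin{lemma}
\label{test}
The function $g$ is entire, and $f$ is real, even and Lipschitz. Moreover,
\begin{align}
g(z)&\ll e^{|\im z|/2}(1+|z|)^{-4}&&(\re z\ge0),\label{gbound}\\
f'(r)&=\int_{-\infty}^rK(u)du-\mathbf 1_{r>0}\ll(1+|r|)^{-5}&&(r\ne0),\label{fprime}\\
2\im g(-iv)&=v&&(v\mbox{ real}).\label{img}
\end{align}
\end{lemma}

Proof: By (\ref{K}), the integral defining $g$ converges locally uniformly. Since $|z+u|\ge(|z|+u)/2$ for $\re z\ge0$ and $u\ge0$, we also get (\ref{gbound}). For real $r$ we have $g(r)=\int_r^\infty(u-r)K(u)du$, so $g'(r)=-\int_r^\infty K(u)du$. As $K$ is even with integral $1$, this gives (\ref{fprime}). It also shows that $g''=K$ and $g'(0)=-1/2$. Hence $g(-z)-g(z)$ has second derivative zero, and it has value $0$ and slope $1$ at the origin. Thus $g(-z)-g(z)=z$. Taking $z=iv$ and using $g(iv)=\overline{g(-iv)}$, we obtain (\ref{img}). \qed

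\section{Beginning the proof of Theorem \ref{theorem}}
\label{sec3}
Throughout this section, $10\le U<V$ and $L=\log V$. Let $N(t)$ count the zeros with $0<\gamma\le t$, and write
$$M(t):=\frac t{2\pi}\log\frac t{2\pi e}+\frac78,\qquad R(t):=N(t)-M(t).$$
By Theorems 9.2--9.4 and 9.6(B) of \cite{T}, if $t\ge10$ is not an ordinate, then
\begin{equation}
\label{RvM}
R(t)=S(t)+O(1/t),\qquad S(t)\ll\log t,
\end{equation}
and, uniformly for $1/2\le\sigma\le2$,
\begin{equation}
\label{local}
\log\zeta(\sigma+it)=\sum_{|\gamma-t|\le1}\log(\sigma+it-\rho)+O(\log t).
\end{equation}
The sum has $O(\log t)$ terms, each taken with the principal branch.

\begin{lemma}
\label{gap}
Under {\bf RH},
$$\int_{-\infty}^\infty\Bigl|\int_U^VK(t-u)S(u)\,du\Bigr|\,dt\ll L.$$
\end{lemma}

Proof: By continuity, we may suppose that $U$ and $V$ are not ordinates. Apply Cauchy's theorem to $K(t+is)\log\zeta(\frac12+s)$ on the half-strip $\re s>0$, $U\le\im s\le V$. The function is analytic there by {\bf RH}, and its singularities on the left edge are only logarithmic. It decays exponentially as $\re s\to\infty$, by (\ref{K}) and the bound $\log\zeta(\frac12+s)\ll2^{-\re s}$ for $\re s\ge1$. Therefore
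$$\int_U^VK(t-u)\log\zeta(\tfrac12+iu)\,du\ll\sum_{Y\in\{U,V\}}\frac{1}{(1+|t-Y|)^{6}}\int_0^\infty e^{\sigma/2}\,|\log\zeta(\tfrac12+\sigma+iY)|\,d\sigma.$$
In the last integral, the range $\sigma\le1$ contributes $O(L)$ by (\ref{local}), and the rest contributes $O(1)$. Now take imaginary parts and integrate over $t$. \qed

\begin{lemma}
\label{pairs}
Under {\bf RH},
$$\sum_{U<\gamma,\gamma'\le V}f(\gamma-\gamma')=\int_U^V|S(t)|^2dt+\frac1{4\pi^2}\int_{-\infty}^\infty f(r)\,dr\int_U^V\log^2\frac t{2\pi}\,dt+O(L^2).$$
\end{lemma}

Proof: With all Stieltjes integrals against $dN$, $dM$, $dR$ taken over $(U,V]$, put
$$G(t):=\int f(t-u)\,dM(u),\qquad\Phi(t):=\int f(t-u)\,dR(u).$$
Since $f$ is even, the sum in the lemma equals
\begin{equation}
\label{three}
\iint f(t-u)\,dN(u)\,dN(t)=\int G\,dM+2\int G\,dR+\int\Phi\,dR.
\end{equation}
We have $R\ll L$ on $[U,V]$ by (\ref{RvM}), and for every Lipschitz function $\phi$,
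\begin{equation}
\label{parts}
\int\phi\,dR=\phi(V)R(V)-\phi(U)R(U)-\int_U^V\phi'(t)R(t)\,dt.
\end{equation}

Let $\mu(t)$ equal $M'(t)=\frac1{2\pi}\log\frac t{2\pi}$ on $[U,V]$ and $0$ elsewhere. Its maximum and its total variation are $O(L)$. In particular, $\int_{-\infty}^\infty|\mu(t+r)-\mu(t)|dt\ll|r|L$. As $rf(r)$ is integrable,
$$\int G\,dM=\int_{-\infty}^\infty f(r)\int_{-\infty}^\infty\mu(t)\mu(t+r)\,dt\,dr=\int_{-\infty}^\infty f(r)\,dr\int_U^V\mu(t)^2dt+O(L^2).$$
The convolution $G=f*\mu$ is Lipschitz, and its maximum and total variation are also $O(L)$. So $\int G\,dR\ll L^2$ by (\ref{parts}).

For the last term of (\ref{three}), formula (\ref{parts}) gives
$$\Phi(t)=f(t-V)R(V)-f(t-U)R(U)+\int_U^Vf'(t-u)R(u)\,du\ll L.$$
Insert (\ref{fprime}) in the integral. For $t\in[U,V]$, the indicator function contributes $-\int_U^tR(u)du$. Hence $\Phi$ is Lipschitz on $[U,V]$, and almost everywhere in that interval
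$$\Phi'(t)+R(t)=f'(t-V)R(V)-f'(t-U)R(U)+\int_U^VK(t-u)R(u)\,du.$$
Each term on the right has an absolute value whose integral over $t$ is $O(L)$. This follows from (\ref{fprime}) for the first two, and from Lemma \ref{gap} and (\ref{RvM}) for the third. Applying (\ref{parts}) and (\ref{RvM}) once more,
$$\int\Phi\,dR=\int_U^VR(t)^2dt+O(L^2)=\int_U^V|S(t)|^2dt+O(L^2).$$
The lemma now follows from (\ref{three}). \qed

\section{Applying the ratios conjecture}
\label{sec4}
For $t>0$, write $l=\log\frac t{2\pi}$ and
$$B(s):=\sum_p\Bigl(\frac{\log p}{p^{1+s}-1}\Bigr)^2=\sum_{m=2}^\infty\sum_p\frac{(m-1)\log^2p}{p^{m(1+s)}},\qquad D(s):=\Bigl(\frac{\zeta'}{\zeta}\Bigr)'(1+s)-B(s),$$
$$Z(s):=\zeta(1-s)\zeta(1+s)A(s),\qquad W(s):=D(s)+e^{-ls}Z(s).$$
For $1\le Y\le\infty$, taking the principal value at $r=0$, let
$$P_Y(t):=\frac1{4\pi^2}\Bigl(2\pi f(0)\,l+\int_{-Y}^Yf(r)\bigl(l^2+2W(ir)\bigr)dr\Bigr).$$
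In this notation, the two hypotheses of \cite{C} state that, for every $\epsilon>0$,
\begin{equation}
\label{ratio}
\sum_{0<\gamma,\gamma'\le T}f(\gamma-\gamma')=\int_0^TP_T(t)\,dt+O(T^{1/2+\epsilon})
\end{equation}
and, when $T^\epsilon\le H\le T$,
\begin{equation}
\label{ratio1}
\sum_{T<\gamma,\gamma'\le T+H}f(\gamma-\gamma')=\int_T^{T+H}P_T(t)\,dt+O(H^{1/2}T^\epsilon).
\end{equation}
The prediction (\ref{ratio}) originates with Bogomolny and Keating \cite{BK}. Conrey and Snaith \cite{CS} deduced it, for analytic test functions, from the ratios conjecture of \cite{CFZ}. Chan assumes both formulas for continuous, real, even test functions that are $O(1/(1+r^2))$. By Lemma \ref{test}, the function (\ref{f}) belongs to this class, and we use no other.

\begin{lemma}
\label{bounds}
Assume {\bf RH}. The functions $D(s)-1/s^2$ and $J(s)=Z(s)+1/s^2$ are analytic for $\re s\ge0$. For $|s|\ge1$,
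\begin{equation}
\label{DZ}
D(s)\ll2^{-\re s}|s|^2\quad(\re s\ge0),\qquad Z(s)\ll|s|^2\quad(0\le\re s\le1).
\end{equation}
For $t>0$ and $Y\ge1$,
\begin{equation}
\label{trunc}
P_Y(t)\ll1+l^2,\qquad P_\infty(t)-P_Y(t)\ll(1+l^2)/Y.
\end{equation}
\end{lemma}

Proof: The Euler factor in (\ref{a}) equals $1-(1-p^{-s})^2/(p-1)^2$, a form also used in \cite{R}. So $A$ is analytic for $\re s>-1/2$ and bounded for $\re s\ge0$, and $A(s)=1+O(|s|^2)$ near $0$. The even function $\zeta(1-s)\zeta(1+s)$ is $-1/s^2+O(1)$ near $0$, while $(\zeta'/\zeta)'(1+s)=1/s^2+O(1)$. This proves the first assertion.

For $\re s\ge1$, the bound on $D$ comes from its Dirichlet series, which has no constant term. Now let $0\le\re s\le1$ and $|s|\ge1$. Here $A$ and $B$ are bounded, and $\zeta(1\pm s)\ll|s|$ (see \cite[\S5.1]{T}). Also $(\zeta'/\zeta)'(1+s)\ll\log(2|s|)$ by Cauchy's estimate, since {\bf RH} and (\ref{local}) give $\log\zeta(\sigma+iy)\ll\log|y|$ for $\sigma\ge3/4$, $|y|\ge10$. This proves (\ref{DZ}).

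Finally, $W(-ir)=\overline{W(ir)}$, so only the real part of $W(ir)$ contributes to $P_Y$. By what we have shown,
$$\re W(ir)=\re\Bigl(D(ir)+\frac1{r^2}+e^{-ilr}J(ir)\Bigr)-\frac{1-\cos lr}{r^2}\ll1+r^2+l^2.$$
Together with $f(r)\ll(1+|r|)^{-4}$, this gives (\ref{trunc}). \qed

\begin{lemma}
\label{rotate}
Assume {\bf RH}. For $t\ge10$,
$$P_\infty(t)=\frac{l^2}{4\pi^2}\int_{-\infty}^\infty f(r)\,dr+\Psi(t)+O\Bigl(\frac1t\Bigr),$$
where
$$\Psi(t):=\frac1{2\pi^2}\Bigl(\log l+C+\int_0^1vJ(v)e^{-lv}dv\Bigr).$$
\end{lemma}

Proof: Let $I$ be the principal value of $\int_{-\infty}^\infty f(r)W(ir)dr$. Pairing $r$ with $-r$ and putting $s=ir$, we get
$$I=\lim_{\delta\to0^+}2\im\int_{i\delta}^{i\infty}g(-is)\bigl(D(s)+e^{-ls}Z(s)\bigr)ds.$$
In the closed first quadrant, $g(-is)\ll e^{\re s/2}(1+|s|)^{-4}$ by (\ref{gbound}). In view of (\ref{DZ}) and $e^{1/2}<2$, we may therefore move the path as follows. For both terms, go from $i\delta$ to $\delta$ along a quarter circle centred at $0$. For the term with $D$, continue along the real axis to $+\infty$. For the term with $Z$, continue to $1$ and then go up to $1+i\infty$. In the regions crossed, both integrands are $O(|s|^{-2})$ at infinity.

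The vertical half-line contributes $O(e^{-l})=O(1/t)$. Near $0$,
$$W(s)=\frac{1-e^{-ls}}{s^2}+O_l(1)=\frac ls+O_l(1),$$
so the contribution of the quarter circle tends to $2\im(-\frac{i\pi}2\,g(0)\,l)=-\pi f(0)\,l$. On the real axis $D$ and $Z$ are real, so (\ref{img}) replaces the test function by $v$. Thus
\begin{equation}
\label{I}
I+\pi f(0)\,l=\lim_{\delta\to0^+}\Bigl(\int_\delta^\infty vD(v)\,dv+\int_\delta^1ve^{-lv}Z(v)\,dv\Bigr)+O\Bigl(\frac1t\Bigr).
\end{equation}
These integrals are elementary. As $\delta\to0^+$,
\begin{align*}
\int_\delta^\infty v\Bigl(\frac{\zeta'}\zeta\Bigr)'(1+v)\,dv&=\log\zeta(1+\delta)-\delta\,\frac{\zeta'}\zeta(1+\delta)=1-\log\delta+o(1),\\
\int_\delta^\infty vB(v)\,dv&=\sum_{m=2}^\infty\sum_p\frac{m-1}{m^2p^m}+o(1),\\
\int_\delta^1ve^{-lv}Z(v)\,dv&=\int_0^1vJ(v)e^{-lv}dv+\log(l\delta)+C_0+\int_l^\infty\frac{e^{-u}}u\,du+o(1).
\end{align*}
The last line uses $Z(v)=J(v)-1/v^2$ and $\int_y^\infty e^{-u}du/u=-\log y-C_0+o(1)$ as $y\to0^+$. Its final integral is $O(1/t)$. The terms $\log\delta$ cancel, so the right side of (\ref{I}) is $2\pi^2\Psi(t)+O(1/t)$. Substituting this in the definition of $P_\infty$ proves the lemma. \qed

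\section{End of the proof}
Integrate Lemma \ref{rotate} over $[U,V]$ and subtract the result from Lemma \ref{pairs}. The terms containing $\int f$ cancel. So, under {\bf RH} alone, for $10\le U<V$,
\begin{equation}
\label{identity}
\int_U^V\bigl(|S(t)|^2-\Psi(t)\bigr)dt=\sum_{U<\gamma,\gamma'\le V}f(\gamma-\gamma')-\int_U^VP_\infty(t)\,dt+O(\log^2V).
\end{equation}
If $V\le2T$, then (\ref{trunc}) lets us replace $P_\infty$ by $P_T$ within the same error. Also, since $e^{-lv}=(t/2\pi)^{-v}$,
\begin{equation}
\label{Psi}
\int_U^V\Psi(t)\,dt=\frac1{2\pi^2}\int_U^V(\log l+C)\,dt+\frac1\pi\int_0^1J(v)\,\frac{(\frac V{2\pi})^{1-v}-(\frac U{2\pi})^{1-v}}{1-v}\,v\,dv.
\end{equation}

Take $U=10$ and $V=T$. No zero has $0<\gamma\le10$, and the integrals of $|S|^2$, $P_T$ and $\log|l|+C$ over $(0,10)$ are $O(1)$. Hence (\ref{ratio}), (\ref{identity}) and (\ref{Psi}) give (\ref{main}) with $x=10/(2\pi)$. Passing to any other $x\in[1,T^{1/2}]$ changes the fraction in (\ref{main}) by $\int_x^{10/(2\pi)}y^{-v}dy\ll T^{1/2}$. As $J$ is bounded on $[0,1]$, Theorem \ref{theorem} follows.

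Taking $U=T$ and $V=T+H$, and using (\ref{ratio1}) instead, we obtain Theorem \ref{theorem2}. \qed

\medskip

For $H\ge T^\epsilon$, Theorem \ref{theorem2} with $\epsilon/4$ in place of $\epsilon$ has error $O(H^{3/4})$. This is smaller than the error $O(He^{-c(\log T)^\alpha})$ stated in \cite{C}.

\section{Remarks on the hypothesis}
1. Like Chan's test functions, our $f$ is not differentiable at $0$, so it lies outside the class treated in \cite{CS}. Unlike his, it does not vary with $T$. We therefore need no uniformity in the test function.

\medskip\noindent
2. Some regularity beyond continuity has to be understood in (\ref{ratio}). On the even continuous functions supported in $[-1,1]$, the error in (\ref{ratio}) is integration against a measure with an atom of mass at least $1$ at each non-zero difference $\gamma-\gamma'\in(-1,1)$, counted with multiplicity. These atoms have total mass $\gg T$, because the gaps between ordinates tend to zero \cite[Theorem 9.11]{T}. By the uniform boundedness principle, the error cannot be $O(T^{3/4})$ for every such function. This objection does not apply to a single given test function such as (\ref{f}), which is Lipschitz and is analytic away from $0$.

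\medskip\noindent
3. The case of (\ref{ratio}) that we use is also necessary. By (\ref{identity}), under {\bf RH} and for any $E(T)\ge T^{1/2}$, formula (\ref{main}) holds with error $O(E(T))$ if and only if (\ref{ratio}) holds for the function (\ref{f}) with error $O(E(T))$. In particular, Chan's conclusion is equivalent to this one case of (\ref{ratio}) with his error term.

\end{document}
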